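\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\begin{document}

\begin{center}
{\textbf{{\Large Explicit inversion of the spherical mean Radon transform on
two-point homogeneous spaces}}}\\[5mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain a closed-form filtration-backprojection formula that recovers a
function from its integrals over geodesic spheres in every simply connected
two-point homogeneous space, including the complex, quaternionic and octonionic
projective and hyperbolic spaces. The centers may lie on a convex geodesic
sphere or on any ellipsoid. Two converses are proved, both for an arbitrary
filter. Ellipsoids are the only smooth bounded convex domains in these spaces
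that admit such a formula. A Riemannian manifold admits such a formula for all
small balls if and only if it is locally two-point homogeneous.
\end{abstract}

\section*{Introduction}

In thermo- and photo-acoustic tomography, detectors placed around a body record
a wave generated inside it. In the standard model they measure the integrals of
the source over spheres centered at the detectors, so that forming an image
amounts to inverting the spherical mean Radon transform \cite{KK}. The same
problem can be posed for geodesic spheres in any Riemannian manifold.

For centers on a sphere in $\mathbb{R}^n$, closed-form inversion formulas were
found in \cite{FPR,XW,FHR} and by Kunyansky \cite{Kun}, whose formula covers all
dimensions at once; see also \cite{Ng}. Natterer \cite{Nat} and Haltmeier
\cite{Hal} extended this ``universal backprojection'' formula to ellipsoids, and
Agranovsky and Kunyansky \cite{AK} proved that it fails for all other smooth
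bounded convex domains in $\mathbb{R}^n$. Formulas of other kinds exist for
certain polyhedra \cite{Kun2} and for oscillatory algebraic hypersurfaces
\cite{Pal}. Antipov, Estrada and Rubin \cite{AER} inverted the transform with
centers on a geodesic sphere in spaces of constant curvature, and pointed to
more general Riemannian spaces as a further setting. We know of no closed-form
inversion formula for this problem when the curvature is not constant.

In this paper we determine the geometries to which the formula of \cite{Kun}
extends. It holds, with an elementary filter, for all ellipsoids in all simply
connected two-point homogeneous spaces (Theorem~\ref{main}). In the compact
spaces this includes balls of radius up to half the diameter of the space, and
larger balls admit no stable inversion. No choice of filter makes the formula
exact on any other smooth convex domain (Theorem~\ref{surf}), or on all small
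balls of a manifold with any other local geometry (Theorem~\ref{manif}).

As in \cite{Kun}, we combine Green's formula with the symmetry of a boundary
integral, but we prove the symmetry differently. The role of the bisector of two
points is known from \cite{Nat,Hal}, and summation over the roots of a
polynomial along lines was used in \cite{Pal}. The formula is obtained in
Sections~\ref{formulation} through~\ref{particular}, and the converses in
Section~\ref{other}. Two technical lemmas are proved in the Appendix.

\section{Formulation of the problem\label{formulation}}

Let $\Omega$ be a domain with smooth boundary and exterior normal $\nu$ in a
Riemannian manifold of dimension $n\geq2$ with distance $d$. The projections
$g(z,r)$ of $f\in C_0^\infty(\Omega)$ are its integrals over the geodesic
spheres of radius $r$ centered at $z\in\partial\Omega$. We look for an inversion
formula
\begin{equation}
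\begin{split}
f(x)&=\int_{\partial\Omega}(\partial_th)(z,d(x,z))\,
\frac{\partial d(x,z)}{\partial\nu_z}\,dS(z),\\
h(z,t)&=\int F(t,r)\,g(z,r)\,dr .
\end{split}\label{fbp}
\end{equation}
In $\mathbb{R}^n$ the first integral equals
$-\mathrm{div}\int\nu(z)h(z,|x-z|)\,dS$, which is the form used in \cite{Kun}.
By a \emph{filter} we mean the kernel $F$ of a classical pseudodifferential
operator of order $n-2$, on an interval $(0,\delta)$ containing the distances
involved, such that $\partial_tF$ has principal symbol $a(t)|\sigma|^{n-1}$. The
function $a$ and all lower order terms are arbitrary. We call (\ref{fbp})
\emph{exact} if it holds for all $f\in C_0^\infty(\Omega)$ and $x\in\Omega$.

\subsection{The spaces}

The letter $X$ denotes a simply connected two-point homogeneous space. After
scaling, $X$ is described by $n$ and two numbers $k,\kappa$. For $k=1$ it has
constant curvature $\kappa\in\{0,1,-1\}$. For $k=2,4,8$ it is a projective
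($\kappa=1$) or hyperbolic ($\kappa=-1$) space over
$\mathbb{C},\mathbb{H},\mathbb{O}$, with curvature between $\kappa$ and
$4\kappa$; then $n$ is a multiple of $k$ and $n\geq2k$. The diameter $L$ is $\pi$
for the sphere, $\pi/2$ for the projective spaces, and $\infty$ otherwise. For
$\kappa=1,0,-1$ we write $\sn r=\sin r,\ r,\ \sinh r$ respectively, and we put
$\cs=\sn'$, $\tn=\sn/\cs$.

We recall some standard facts \cite{Besse,Hsiang}. Each unit vector
$\theta\in T_oX$ lies in a distinguished $k$-dimensional subspace $\ell_\theta$,
its \emph{line} over $\mathbb{R},\mathbb{C},\mathbb{H}$ or $\mathbb{O}$. For
$k>1$, $\exp_o\ell_\theta$ is a totally geodesic sphere or hyperbolic space of
curvature $4\kappa$, and all its tangent spaces are lines. The unit spheres of
the lines are the \emph{fibers} of the Hopf fibration of
$\mathbb{S}^{n-1}\subset T_oX$. In polar coordinates $z=\exp_o(r\theta)$ the
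metric and the volume density are
\begin{equation}
dr^2+\sn^2r\,|d\theta_H|^2+\sn^2r\cs^2r\,|d\theta_V|^2,\qquad
A(r)=\sn^{n-1}r\,\cs^{k-1}r,\label{metric}
\end{equation}
where $V$ and $H$ mark the components tangent and orthogonal to the fibers.
Given a unit vector $\omega$, put $\eta=\omega\cdot\theta$ and let $\Phi$ be the
squared length of the projection of $\omega$ to $\ell_\theta$. Then $\Phi$ is a
quadratic form in $\theta$, constant on the fibers. For $x=\exp_o(\alpha\omega)$
the law of cosines reads
\begin{equation}
\cs^2d(x,z)=\cs^2\alpha\cs^2r+2\kappa\eta\sn\alpha\cs\alpha\sn r\cs r
+\kappa^2\Phi\sn^2\alpha\sn^2r.\label{cosine}
\end{equation}

We write $\nabla,\Delta$ for the gradient and Laplacian on $\mathbb{S}^{n-1}$,
and $\nabla_V,\Delta_V$ for those along the fibers; the latter vanish if $k=1$.
For $k>1$, let $\Pi_j$ project a function, on each fiber, to the spherical
harmonics of degree $j$. Thus $\Delta_V\Pi_j=-\mu_j\Pi_j$, where
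$\mu_j=j(j+k-2)$. The operators $\Delta_V$ and $\Pi_j$ commute with $\Delta$.

\subsection{The domains}

A \emph{convex domain} is a bounded domain $\Omega\subset X$ with smooth
boundary, any two points of which are joined by a unique minimizing geodesic,
and this geodesic lies in $\Omega$. For $x\in\Omega$ and $z\in\partial\Omega$ we
then have $d(x,z)<L$. The segments from $z$ to the points near $x$ fill an open
cone in $\overline\Omega$, so they are transversal to $\partial\Omega$ at $z$ and
do not meet it again. Hence, in polar coordinates about any $o\in\Omega$, the
domain is given by $r<r(\theta)$ with a smooth function $r(\theta)<L$. On a
sphere, $\overline\Omega$ contains two antipodal points only if $\Omega$ is a
hemisphere, since $\Omega$ is then a smooth domain made of half great circles
joining these points.

A \emph{quadratic function} is a linear combination of the functions
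$\cs^2d(x,\cdot)$, $x\in X$; for $\kappa=0$ it is a polynomial of degree at most
two. About any point $o$ these are precisely the functions
\begin{equation}
p=p_0\cs^2r+(b\cdot\theta)\sn r\cs r+Q(\theta)\sn^2r,\label{quad}
\end{equation}
where $Q$ is a quadratic form constant on the fibers. This follows from
(\ref{cosine}): the fiber average of $\eta^2$ is $\Phi/k$, so the forms $\Phi$
span all such $Q$. An \emph{ellipsoid} is a convex domain that is a connected
component of $\{p>0\}$ for a quadratic function $p$. Examples are the geodesic
balls of radius at most $L/2$ and, in affine coordinates, the domains
$\sum a_i|z_i|^2<1$ with $a_i>1$.

\section{Derivation}

Let $E$ be the odd distribution, homogeneous of degree $1-n$, given by
\begin{equation}
E(s)=\frac1{2\pi^n}\int_0^\infty\sin(\sigma s)\sigma^{n-2}d\sigma=
\begin{cases}
\dfrac{(-1)^{n/2-1}(n-2)!}{2\pi^n}\,s^{1-n},&n\text{ even},\\[3mm]
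\dfrac{(-1)^{(n-1)/2}}{2\pi^{n-1}}\,\delta^{(n-2)}(s),&n\text{ odd}.
\end{cases}\label{E}
\end{equation}
Negative powers are understood as finite parts. Our filter is
\begin{equation}
F_X(t,r)=
\begin{cases}
E\left(4\sn^2\frac t2-4\sn^2\frac r2\right),&k=1,\\[1mm]
P(\cs^2t,\cs^2r)\,E(\sn^2t-\sn^2r),&k>1.
\end{cases}\label{filter}
\end{equation}
Here, with $q=(n-k)/2$ and $(x)_i=x(x+1)\cdots(x+i-1)$,
\begin{equation}
P(u,v)=\sum_{0\leq2i\leq q}\frac{q!}{(q-2i)!\,i!\,(\frac{3-n}2)_i}
\left(\frac{u+v}2\right)^{q-2i}\left(\frac{u-v}4\right)^{2i}.\label{P}
\end{equation}
For $k=1$ we put $q=0$ and $P=1$. In both cases the leading singularity of $F_X$
is $2^{1-n}E(t-r)/A(t)$. Thus $F_X$ is a filter on $(0,L)$, with
\begin{equation}
a(t)A(t)=\tfrac12(2\pi)^{1-n}.\label{lead}
\end{equation}
Clearly $F_X(r,t)=-F_X(t,r)$. Two further properties are verified in the
Appendix.

\begin{lemma}\label{alg}
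(i) Let $\mathcal{L}_r=\partial_r^2+(A'/A)\partial_r$ be the radial Laplacian.
Then $\mathcal{L}_tF_X=\mathcal{L}_rF_X$.

(ii) Define odd distributions $Y_j(\theta)$ on $\mathbb{S}^{n-1}$ by
\[
P(1+2\sigma\eta+\sigma^2\Phi,\,1-2\sigma\eta+\sigma^2\Phi)\,E(\eta)
=\sum_{j=0}^q\sigma^{2j}Y_j .
\]
Then $Y_0=E(\eta)$, and for $j\geq1$ the distribution $Y_j$ is a constant
multiple of $D_j\eta^{2j+1-n}$, where $D_j=\prod_{i=1}^j(\Delta_V+\mu_{2i-1})$.
\end{lemma}

We also need a symbol computation, valid in any Riemannian manifold and likewise
proved in the Appendix. Let $U$ be an open set and $Z$ a closed hypersurface such
that $d$ is smooth on $U\times Z$. Suppose that for each $x\in U$ the direction
from $x$ to $z$ maps $Z$ diffeomorphically onto the unit sphere at $x$, and that
$c(x,z)=\partial_{\nu_z}d(x,z)>0$. Let $A(x,z)$ be the volume density at $z$ in
polar coordinates about $x$. For a unit vector $\xi$ at $x$, let
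$z_\pm=\exp_x(\mp r_\pm\xi)$ be the points of $Z$ in the directions $\mp\xi$.

\begin{lemma}\label{symb}
Let $G(t,r)$ be the kernel of a classical pseudodifferential operator of order
$m$ with principal symbol $\gamma(t,\sigma)$, and let $\beta$ be smooth. Then
\[
\int_Z\beta(x,y,z)\,G(d(x,z),d(y,z))\,dS(z)
\]
is the kernel of a classical pseudodifferential operator of order $m+1-n$ on
$U$. Its principal symbol at $(x,\xi)$ is
\[
(2\pi)^{n-1}\sum_\pm\beta(x,x,z_\pm)\,\gamma(r_\pm,\pm1)\,
\frac{A(x,z_\pm)}{c(x,z_\pm)}.
\]
If $Z$ and $\beta$ depend smoothly on a parameter, so does the full symbol.
\end{lemma}

For any filter, the right-hand side of (\ref{fbp}) is an operator $B$ applied to
$f$. Writing $t=d(x,z)$ and $r=d(y,z)$, we introduce its kernel together with an
auxiliary kernel $K$:
\[
B(x,y)=\int_{\partial\Omega}\partial_tF(t,r)\,\partial_\nu t\,dS(z),\qquad
K(x,y)=\int_{\partial\Omega}\partial_\nu[F(t,r)]\,dS(z).
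\]
By Lemma~\ref{symb}, $B$ has order zero and principal symbol
\begin{equation}
(2\pi)^{n-1}\left[a(r_+)A(x,z_+)+a(r_-)A(x,z_-)\right].\label{princ}
\end{equation}

For the rest of this section $\Omega\subset X$ is a convex domain and $F=F_X$.
Then (\ref{princ}) equals $1$. An operator of order zero whose kernel is
supported on the diagonal is the multiplication by its principal symbol. So
(\ref{fbp}) is exact as soon as $B(x,y)=0$ for $x\neq y$.

Fix $x\neq y$ in $\Omega$ and consider, near $\overline\Omega$, the vector field
\[
\partial_tF\,\mathrm{grad}_z\,t-\partial_rF\,\mathrm{grad}_z\,r .
\]
Its divergence is $(\mathcal{L}_t-\mathcal{L}_r)F=0$. It is smooth at $x$ and
$y$, because $F$ is even in each variable. Its singularities are conormal to the
bisector $t=r$, which is transversal to $\partial\Omega$ (see the proof of
Lemma~\ref{symb}). Hence its flux through $\partial\Omega$ vanishes. By the
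antisymmetry of $F$ this flux is $B(x,y)+B(y,x)$, while $K(x,y)=B(x,y)-B(y,x)$.
Therefore
\begin{equation}
2B(x,y)=K(x,y),\qquad x\neq y.\label{BK}
\end{equation}

To compute $K$ we use polar coordinates $z=\exp_o(r\theta)$ about the midpoint
$o\in\Omega$ of $x$ and $y$, so that $x=\exp_o(\alpha\omega)$ and
$y=\exp_o(-\alpha\omega)$. By the law of cosines, the argument of $E$ in
(\ref{filter}) becomes $-4\eta\sn\alpha\sn r$ if $k=1$, and
$-4\eta\sn\alpha\cs\alpha\sn r\cs r$ if $k>1$. Since $E$ and $P$ are homogeneous,
\begin{equation}
F(d(x,z),d(y,z))=-\frac{4^{1-n}}{A(\alpha)A(r)}
\sum_{j=0}^q(\tn\alpha\,\tn r)^{2j}\,Y_j(\theta).\label{sep}
\end{equation}
We describe the boundary by the functions
\[
\tau(\theta)=\tn r(\theta),\qquad
w(\theta)=\frac{\cs r(\theta)}{\sn r(\theta)},\qquad
S_l(\theta)=\tau(\theta)^l-\tau(-\theta)^l\quad(l\text{ odd}),
\]
where $\tau^{-1}$ means $w$. By (\ref{metric}), for a function $u(r,\theta)$ we
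have
\[
\int_{\partial\Omega}\partial_\nu u\,dS=\int_{\mathbb{S}^{n-1}}A\,
\left[\partial_ru+\nabla w\cdot\nabla u
-\kappa\nabla_V\tau\cdot\nabla_Vu\right]_{r=r(\theta)}d\theta .
\]
Take $u=Y_j(\theta)\tn^{2j}r/A(r)$, use $\tn'=1+\kappa\tn^2$ and
$A'/A=(n-1)w-\kappa(k-1)\tau$, and integrate by parts. As $Y_j$ is odd,
(\ref{sep}) gives
\begin{equation}
K(x,y)=-\frac{4^{1-n}}{2A(\alpha)}\sum_{j=0}^q\tn^{2j}\alpha\,
\langle Y_j,T_j\rangle,\label{K}
\end{equation}
where
\begin{equation}
T_j=\left(\frac{\Delta}{2j-1}+2j+1-n\right)S_{2j-1}
+\frac\kappa{2j+1}(\Delta_V+\mu_{2j+1})S_{2j+1}.\label{T}
\end{equation}
In particular,
\begin{equation}
T_0=-(\Delta+n-1)S_{-1}+\kappa(\Delta_V+k-1)S_1.\label{T0}
\end{equation}
If $k=1$, only $T_0$ occurs and its second term is absent. In that case only $w$
is used, and it is finite even where $\tau$ is not.

Now let $\Omega$ be an ellipsoid, defined by the function (\ref{quad}). Then
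$p_0>0$, and $w(\theta)$ and $-w(-\theta)$ are roots of
$p_0w^2+(b\cdot\theta)w+Q(\theta)$. They are distinct unless $\Omega$ is a
hemisphere; in that case $w$ is itself linear in $\theta$, and $T_0=0$. In all
other cases Vieta's formulas give
\begin{equation}
S_{-1}=-\frac{b\cdot\theta}{p_0},\qquad
w(\theta)w(-\theta)=-\frac{Q(\theta)}{p_0}.\label{vieta}
\end{equation}
Hence $(\Delta+n-1)S_{-1}=0$. If $k>1$, then $w>0$, so $Q\neq0$, and $S_l$ is the
sum of the $l$-th powers of the roots of $Q\tau^2+(b\cdot\theta)\tau+p_0$. Since
$Q$ is constant on the fibers, the restriction of $S_l$, $l\geq1$, to each fiber
is an odd polynomial of degree at most $l$. Thus $D_jS_{2j-1}=0$ for all
$j\geq1$. It follows from (\ref{T}) that $T_0=0$ and that $D_jT_j=0$ for
$j\geq1$. By Lemma~\ref{alg}(ii), every term of (\ref{K}) vanishes. In view of
(\ref{BK}), we have proved the inversion formula.

\begin{theorem}\label{main}
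Let $\Omega$ be an ellipsoid, for example a geodesic ball of radius at most
$L/2$, in a simply connected two-point homogeneous space $X$. Then formula
(\ref{fbp}) with the filter (\ref{filter}) is exact.
\end{theorem}

\section{Particular cases\label{particular}}

\subsection{Low dimensions}

For $X=\mathbb{R}^n$, Theorem~\ref{main} is the universal backprojection formula
in the form given in \cite{Hal}. In the hyperbolic plane and in the
three-dimensional spaces the filtration step is, respectively,
\[
h(z,t)=\frac1{4\pi^2}\,\mathrm{p.v.}\!\int\frac{g(z,r)\,dr}{\cosh t-\cosh r},
\qquad
h(z,t)=-\frac1{8\pi^2\sn t}\,\frac\partial{\partial t}\,\frac{g(z,t)}{\sn t}.
\]
In the complex hyperbolic plane ($n=4$, $k=2$) we obtain
\[
h(z,t)=-\frac1{2\pi^4}\,\mathrm{f.p.}\!\int
\frac{\cosh^2t+\cosh^2r}{(\cosh^2t-\cosh^2r)^3}\,g(z,r)\,dr.
\]
For the quaternionic planes ($n=8$, $k=4$) one has $P=(u^2+3uv+v^2)/5$.

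\subsection{Balls in compact spaces}

The bound $L/2$ on the radius is optimal. A ball $\Omega$ of radius
$R\in(L/2,L)$ contains a closed geodesic: take a great circle at distance $L/2$
from its center $o$, in $X$ if $k=1$ and in $\exp_o\ell_\theta$ if $k>1$. Choose a
point $x$ on it and a real function $\varphi$ whose gradient at $x$ is a unit
tangent to this geodesic. All geodesics are closed and have length $2L$. So there
is $\chi\in C_0^\infty(\Omega)$ with $\chi(x)=1$ such that, on its support,
$\mathrm{grad}\,\varphi$ is nonzero and the geodesics in its direction stay in
$\Omega$.

The spherical means of $f_\lambda=\chi e^{i\lambda\varphi}$ are integrals over
$\theta$ with the phase $\varphi(\exp_zr\theta)$, where $z\in\partial\Omega$ and
$0\leq r\leq L$. Suppose the phase is critical at a point
$y=\exp_zr\theta\in\mathrm{supp}\,\chi$. If $r<L$, then
$\mathrm{grad}\,\varphi(y)$ is tangent to the geodesic from $z$. If $r=L$, then
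by (\ref{metric}) it is tangent to a totally geodesic sphere in which $y$ and $z$
are antipodal. In both cases the geodesic in this direction passes through $z$,
which is impossible.

Thus the means of $f_\lambda$ and all their derivatives are $O(\lambda^{-N})$ for
every $N$, whereas $|f_\lambda(x)|=1$. No linear formula for $f(x)$ can be
continuous in any $C^m$ norm of the data.

\section{Inversion in other geometries\label{other}}

We now allow an arbitrary filter $F$, and ask which domains and which manifolds
admit formula (\ref{fbp}).

\subsection{A necessary condition\label{nec}}

Let $\Omega$ be a convex domain in $X$ or a small ball in any manifold. Suppose
that
\begin{equation}
a(d(x,z))\,A(x,z)=\tfrac12(2\pi)^{1-n}\label{harm}
\end{equation}
in a neighborhood of $\Omega\times\partial\Omega$. Let $Z_\varepsilon$ be the
hypersurfaces parallel to $\partial\Omega$, and let $J_\varepsilon$ be the ratio
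of the area element of $\partial\Omega$ to that of $Z_\varepsilon$. Then $K$ is
the derivative of $\int_{Z_\varepsilon}J_\varepsilon F(t,r)\,dS$ at
$\varepsilon=0$. The principal symbol of $F$ is $a(t)|\sigma|^{n-1}/(i\sigma)$.
By Lemma~\ref{symb}, $K$ has order $-1$ and principal symbol
\begin{equation}
\frac1{2i}\,\frac d{d\varepsilon}\bigg|_{\varepsilon=0}
\left[\frac{J_\varepsilon(z_+)}{c(x,z_+)}
-\frac{J_\varepsilon(z_-)}{c(x,z_-)}\right],
\qquad z_\pm\in Z_\varepsilon.\label{reiss}
\end{equation}
Here $c(x,z_\pm)$ is the cosine of the angle between the chord and the normal.
Hence (\ref{reiss}) depends only on the oriented chord, and not on the filter or
on the position of $x$ on the chord. It changes sign when the orientation is
reversed.

Suppose also that (\ref{fbp}) is exact. Then $B(x,y)=B(y,x)$, which can be
written as
\[
K(x,y)=\int_{\partial\Omega}G(t,r)\,\partial_\nu r\,dS,\qquad
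G(t,r)=\partial_r[F(t,r)+F(r,t)].
\]
The principal symbol of $F$ is odd, so $G$ has order $n-2$. By Lemma~\ref{symb}
and (\ref{harm}), the principal symbol of $K$ is then a function of $r_+$ and
$r_-$ alone. At the midpoint of a chord such a function does not change when the
orientation is reversed. We conclude that \emph{(\ref{reiss}) vanishes for every
chord}. For a curve in the Euclidean plane this is the classical Reiss relation.

\subsection{Other measuring surfaces}

Let (\ref{fbp}) be exact for a convex domain $\Omega\subset X$ and some filter.
We show in four steps that $\Omega$ is an ellipsoid. Among the spaces $X$ only
the sphere has a compact totally geodesic hypersurface, and a hemisphere is an
ellipsoid. So we may assume that $\partial\Omega$ is not totally geodesic.

\medskip
\emph{Step 1: $T_0=0$ at every $o\in\Omega$.} The boundary is strictly convex in
some direction at some point, so there are arbitrarily short chords. By
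continuity, the lengths of the chords take all values between $0$ and their
supremum $r^*$. Since (\ref{princ}) equals $1$, we have
$(aA)(r_+)+(aA)(r_-)=(2\pi)^{1-n}$ whenever $r_\pm>0$ and $r_++r_-<r^*$. This
forces (\ref{harm}), and so (\ref{reiss}) vanishes.

By (\ref{lead}), expression (\ref{reiss}) is also the principal symbol of the
operator $K$ built from $F_X$. This operator therefore has order $-2$, and its
kernel (\ref{K}) is $o(\alpha^{1-n})$ as $\alpha\to0$. Thus
$\langle E(\omega\cdot\theta),T_0\rangle=0$ for all $\omega$. By (\ref{E}), this
means that the Fourier transform of the odd, locally integrable function
$T_0(\xi/|\xi|)/|\xi|$ is supported at the origin. This function is then a
polynomial of negative degree, so $T_0=0$.

The same identity holds for all isometric images of $\Omega$. Move $\Omega$ by
the Killing field that has value $v$ and zero covariant derivative at $o$. Along
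each ray from $o$ this is a Jacobi field. Its radial component is
$v\cdot\theta$, and at $r=r(\theta)$ its angular velocity is
$wv_H+(w-\kappa\tau)v_V$. Hence $r(\theta)$ changes at the rate
$v\cdot(\theta-w\nabla r+\kappa\tau\nabla_Vr)$, and $w$ at the rate
\begin{equation}
\dot w=-v\cdot\left[(w^2+\kappa)\theta+\tfrac12\nabla w^2
-\kappa\nabla_V\log w\right].\label{var}
\end{equation}
If $k=1$, the last term is absent and the next two steps are not needed.

\medskip
\emph{Step 2: if $k>1$, then $\Pi_2\log w=0$ at every $o\in\Omega$.} We let
$\Pi_j$ and $\Delta$ act componentwise on functions with values in $T_oX$. If $Y$
is a harmonic quadratic form on a line, with Euclidean gradient $\partial Y$,
then on the fiber
\[
\Pi_1(\theta Y)=\frac{\partial Y}{k+2},\qquad
\Pi_1\nabla_VY=\Pi_1(\partial Y-2\theta Y)=k\,\Pi_1(\theta Y).
\]
Multiplication by $\theta$ and the operator $\nabla_V$ shift the degree on the
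fiber by $\pm1$. On each fiber, the horizontal part of a gradient takes values
in the orthogonal complement of the line. Therefore, for scalar functions
$\phi,\psi$,
\begin{equation}
\Pi_2\left[\theta\cdot\Pi_1(\theta\phi+\nabla\psi)\right]
=\frac2{k+2}\,\Pi_2(\phi+k\psi).\label{contr}
\end{equation}
The identities $\Delta(\theta\phi)=\theta(\Delta-n+1)\phi+2\nabla\phi$ and
$\Delta\nabla\psi=\nabla(\Delta+n-3)\psi-2\theta\Delta\psi$ on $\mathbb{S}^{n-1}$
give
\begin{equation}
(\Delta+n-1)(\theta\phi+\nabla\psi)=\theta\,\Delta(\phi-2\psi)
+\nabla\left[2\phi+(\Delta+2n-4)\psi\right].\label{comm}
\end{equation}

Put $\lambda=\Pi_2\log w$ and $e=\Pi_2w^2$. Applying $\Pi_1$ to $T_0=0$, we get
$(\Delta+n-1)\Pi_1w=0$. Thus $\Pi_1w$ is linear in $\theta$, and so is
$\Pi_1\dot w$. By (\ref{var}),
\[
W=\Pi_1(\theta\phi+\nabla\psi),\qquad\text{where }
\phi=w^2-\kappa k\lambda,\quad\psi=w^2/2,
\]
is a linear function of $\theta$. Then $\theta\cdot W$ is a quadratic form, and
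$\Delta+2n$ annihilates $\Pi_2(\theta\cdot W)$. By (\ref{contr}),
\[
(\Delta+2n)e=\frac{2\kappa k}{k+2}(\Delta+2n)\lambda.
\]
Also $(\Delta+n-1)W=0$, so that (\ref{comm}) and (\ref{contr}) yield
\[
(\Delta+2n)e=2\kappa(\Delta+2k)\lambda.
\]
Comparing the two equations, we find $\Delta\lambda=k(n-k-2)\lambda$. Since
$n\geq2k\geq k+2$, the function $\lambda$ is constant. It lies in the range of
$\Pi_2$, so $\lambda=0$.

\medskip
\emph{Step 3: if $k>1$, then each slice $D=\Omega\cap\Lambda$, where
$\Lambda=\exp_o\ell_\theta$, is a ball in $\Lambda$.} We may assume that $D$ is
not a hemisphere. Realize $\Lambda$, up to scale, as the quadric
$z_0^2+\kappa|z'|^2=1$ in $\mathbb{R}^{k+1}$, with $z_0>0$ if $\kappa=-1$. Put
\[
C(x,z)=\cs2d(x,z)=x_0z_0+\kappa\,x'\cdot z' .
\]
Termwise integration of the binomial series gives a solution of
$N''(C)=|1-C^2|^{-k/2-1}$ of the form
\[
N=\sum_{j\geq1}b_jC^{2j}\quad(\kappa=1),\qquad
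N=\sum_{j\geq0}b_jC^{-k-2j}\quad(\kappa=-1),
\]
with all $b_j>0$. On $\overline D\times\overline D$ the kernel $N(C(x,z))$ is
singular only on the diagonal, where it is $O(d^{2-k})$, or logarithmic if $k=2$.

Consider the potential $u(x)=\int_DN(C(x,z))\,dz$ for $x\in D$. The singular part
of the kernel, separated by a radial cutoff of small support, contributes a
local constant to $u$. The Hessian of $C(\cdot,z)$ is a multiple of the metric.
So, at $z=\exp_x(r\theta)$, the trace-free Hessian in $x$ of the kernel is
$4N''\sn^22r\,(\theta\otimes\theta-I/k)$. We have
$dz=2^{1-k}\sn^{k-1}2r\,dr\,d\theta$ and $2\,dr/\sn2r=d\log\tn r$. Small balls
about $x$ contribute nothing, by symmetry. Hence the trace-free Hessian of $u$
at $x$ is a constant multiple of
\[
\int_{\mathbb{S}^{k-1}}(\theta\otimes\theta-I/k)\log w(\theta)\,d\theta ,
\]
where $w$ refers to the center $x$. This vanishes by Step 2.

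Thus $\mathrm{Hess}\,u=\varphi I$ in $D$, and the Ricci identity gives
$d\varphi=-4\kappa\,du$. After subtracting a constant from $u$ we have
$\mathrm{Hess}\,u=-4\kappa uI$. A solution of this system is determined by its
value and gradient at one point. So $u$ coincides in $D$ with a linear function
on $\mathbb{R}^{k+1}$.

Let $\Xi$ be any Killing field of $\Lambda$ that annihilates this linear
function, and put $dm=(\Xi\cdot\nu)\,dS$ on $\partial D$. The equation $\Xi u=0$
says that $\int_{\partial D}N(C(x,z))\,dm(z)=0$ for $x\in D$. A single layer
potential is continuous, so
\[
\iint N(C(x,z))\,dm(x)\,dm(z)=0.
\]
By dominated convergence the series for $N$ may be integrated termwise. If
$\kappa=1$, the terms are $b_j|\int z^{\otimes2j}dm|^2$. So $m$ annihilates all
even polynomials, and these are dense in the continuous functions on
$\partial D$, which has no antipodal pairs. If $\kappa=-1$, put $\zeta=z'/z_0$.
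For $l>0$,
\[
\iint C^{-l}\,dm\,dm=\sum_{i\geq0}\frac{(l)_i}{i!}
\left|\int z_0^{-l}\zeta^{\otimes i}\,dm\right|^2,
\]
so $z_0^{-k}m$ annihilates all polynomials in $\zeta$. In both cases $m=0$.

Consequently $\partial D$ is invariant under the connected group of isometries
preserving the linear function. This function is not zero, since otherwise the
group would be transitive. In the hyperbolic case it is timelike, since otherwise
the orbits would be unbounded. The orbits are therefore concentric spheres, and
$D$ is a ball.

\medskip
\emph{Step 4: conclusion.} For $k>1$, each slice of $\Omega$ is now a slice of a
ball in $X$. By (\ref{vieta}), the function $\widetilde Q=w(\theta)w(-\theta)$ is
constant on each fiber, and $S_1=-S_{-1}/\widetilde Q$ is linear on each fiber.
So the second term in (\ref{T0}) vanishes. For $k=1$ this term is absent, and
$\widetilde Q$ is constant on the fibers because it is even. In all cases $T_0=0$
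gives $S_{-1}=b\cdot\theta$ for some vector $b$.

This holds for the moved domains too, so $\dot w(\theta)-\dot w(-\theta)$ is
linear in $\theta$. Put
$\psi=w(\theta)^2+w(-\theta)^2=(b\cdot\theta)^2+2\widetilde Q$. By (\ref{var})
and $\nabla_V\widetilde Q=0$, the function $\psi\theta+\frac12\nabla\psi$ is
linear. Taking the scalar product with $\theta$ shows that $\psi$, and hence
$\widetilde Q$, is a quadratic form. Therefore
\[
\left(\cs r-w(\theta)\sn r\right)\left(\cs r+w(-\theta)\sn r\right)
=\cs^2r-(b\cdot\theta)\sn r\cs r-\widetilde Q\sn^2r
\]
is a quadratic function. It is positive in $\Omega$ and vanishes on
$\partial\Omega$. Together with Theorem~\ref{main}, this proves the following.

\begin{theorem}\label{surf}
For a convex domain $\Omega\subset X$ the following are equivalent:
(i) formula (\ref{fbp}) is exact with some filter; (ii) it is exact with the
filter (\ref{filter}); (iii) $\Omega$ is an ellipsoid.
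\end{theorem}

For $X=\mathbb{R}^n$, the implication from (ii) to (iii) is the theorem of
\cite{AK}.

\subsection{Other manifolds}

Let $M$ be a connected Riemannian manifold. Suppose that, with one filter $F$,
formula (\ref{fbp}) is exact for \emph{all small balls}, that is, for all balls
contained in a suitable neighborhood of each point.

Given $x$, $\xi$ and small $r_\pm>0$, apply (\ref{princ}) to the ball with
diameter $[z_-,z_+]$:
\[
a(r_+)A(x,z_+)+a(r_-)A(x,z_-)=(2\pi)^{1-n}.
\]
Since $r_+$ and $r_-$ vary independently, each term equals
$\lim_{r\to0}a(r)r^{n-1}$. Thus (\ref{harm}) holds, and $A(x,z)=A(d(x,z))$
depends only on the distance. In other words, $M$ is a \emph{harmonic} manifold.
For $n=2$, the coefficient of $r^3$ in $A$ shows that the curvature is constant.
Assume from now on that $n\geq3$.

Take orthonormal vectors $\xi,v$ at $x$, and put $\gamma(t)=\exp_x(t\xi)$ and
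$o=\exp_x(\epsilon v)$, with $\epsilon>0$ small. For small $R>\epsilon$ the
geodesic $\gamma$ meets the sphere of radius $R$ about $o$ at times
$t_-(R)<0<t_+(R)$. For this sphere we have $1/c=|t_\pm'|$ and
$J_\varepsilon=A(R)/A(R+\varepsilon)$ in (\ref{reiss}). By Section~\ref{nec}, the
function $m(R)=t_++t_-$ satisfies
\begin{equation}
m''=(A'/A)\,m'.\label{ode}
\end{equation}

Let $\mathcal{R}_0$ and $\mathcal{R}_1$ be the Jacobi operator
$\mathrm{Rm}(\cdot,\gamma')\gamma'$ and its covariant derivative at $t=0$. The
fundamental solutions of the Jacobi equation are
\[
\mathcal{C}=I-\tfrac{t^2}2\mathcal{R}_0-\tfrac{t^3}6\mathcal{R}_1+O(t^4),\qquad
\mathcal{S}=tI-\tfrac{t^3}6\mathcal{R}_0-\tfrac{t^4}{12}\mathcal{R}_1+O(t^5).
\]
The Hessian of $\frac12d^2(\gamma(t),\cdot)$ at $x$ is
$t\mathcal{S}^{-1}\mathcal{C}
=I-\frac{t^2}3\mathcal{R}_0-\frac{t^3}{12}\mathcal{R}_1+O(t^4)$. As $v\perp\xi$,
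it follows that $d^2(o,\gamma(t))=\epsilon^2+t^2\varphi(t,\epsilon)$ with a smooth
function
\[
\varphi=1-\epsilon^2\left[\tfrac13\,v\cdot\mathcal{R}_0v
+\tfrac t{12}\,v\cdot\mathcal{R}_1v+O(t^2)\right]+O(\epsilon^3).
\]
Put $s=R^2-\epsilon^2$. The times $t_\pm$ solve $t\sqrt\varphi=\pm\sqrt s$. Their
sum is smooth and even in $\sqrt s$, so it is a smooth function
$\mu(s,\epsilon)$ for $s\geq0$. We have $\mu(s,0)=0$, whence
$\mu_{ss}=O(\epsilon)$, and
\[
\mu_s(0,\epsilon)=-\frac{\varphi_t(0,\epsilon)}{\varphi(0,\epsilon)^2}
=\frac{\epsilon^2}{12}\,v\cdot\mathcal{R}_1v+O(\epsilon^3).
\]
Equation (\ref{ode}) reads $2R^2\mu_{ss}=(RA'/A-1)\mu_s$. Let $R$ decrease to
$\epsilon$, divide by $\epsilon^2$, and let $\epsilon\to0$. Since
$RA'/A\to n-1$, we obtain $(n-2)\,v\cdot\mathcal{R}_1v=0$.

So the Jacobi operator is parallel along every geodesic. By a classical
polarization argument this implies that the curvature tensor is parallel
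\cite[Ch.~2]{Besse}. Ledger's theorem \cite{Led,Esch} states that a locally
symmetric harmonic manifold is flat or locally isometric to a rank one symmetric
space. Conversely, Theorem~\ref{main} applies to the small balls of all such
manifolds. We arrive at the following result.

\begin{theorem}\label{manif}
A connected Riemannian manifold of dimension $n\geq2$ admits a filter with which
(\ref{fbp}) is exact for all small balls if and only if it is locally isometric
to a two-point homogeneous space.
\end{theorem}

In particular, the nonsymmetric harmonic spaces of Damek and Ricci \cite{DR}
admit no such filter, although (\ref{princ}) can be made equal to $1$ on them.
Theorems~\ref{surf} and~\ref{manif} concern formulas of the form (\ref{fbp}).
They do not exclude formulas with other weights on $\partial\Omega$, such as
those of \cite{Pal}.

\section*{Appendix}

\emph{Proof of Lemma~\ref{alg}(i).} Let $k=1$. In the variable $u=4\sn^2(t/2)$ we
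have $\mathcal{L}_t=(4u-\kappa u^2)\partial_u^2+n(2-\kappa u)\partial_u$. With
$v=4\sn^2(r/2)$,
\[
(\mathcal{L}_t-\mathcal{L}_r)E(u-v)
=(4-\kappa u-\kappa v)\left[(u-v)E''+nE'\right]=0,
\]
because $E'$ is homogeneous of degree $-n$.

Let $k>1$, so that $n$ is even. Put $u=\cs^2t$, $v=\cs^2r$ and
$\rho=(n+k)/2-1$. Then
\[
\mathcal{L}_t=4\kappa\left[u\partial_u^2+\tfrac k2\partial_u
-u\partial_u(u\partial_u+\rho)\right].
\]
The distribution $F_X$ is homogeneous in $(u,v)$ of degree $q+1-n=-\rho$. So the
last terms of $\mathcal{L}_t$ and $\mathcal{L}_r$ agree on it. In the variables
$\xi=(u+v)/2$, $\zeta=(u-v)/4$, the difference of the remaining terms is
$4\kappa$ times
\[
\zeta\partial_\xi^2+\tfrac14(\zeta\partial_\zeta+2\xi\partial_\xi+k)
\partial_\zeta .
\]
Up to a constant factor, $F_X=\sum a_i\xi^{q-2i}\zeta^{2i+1-n}$, where $a_i$ are
the coefficients in (\ref{P}) and $a_i=0$ for other $i$. After this operator is
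applied, the coefficient of $\xi^{q-2i}\zeta^{2i-n}$ is
\[
(q-2i+2)(q-2i+1)\,a_{i-1}-i\left(i+\tfrac{1-n}2\right)a_i=0 .
\]

\medskip
\emph{Proof of Lemma~\ref{alg}(ii).} We have $Y_0=E(\eta)$ since $P(1,1)=1$. Fix
$1\leq j\leq q$ and put $m=2j+1-n$, $\beta=-m/2>0$ and $\gamma=j-q$. The
identities $|\nabla_V\eta|^2=\Phi-\eta^2$ and $\Delta_V\eta=(1-k)\eta$ give, for
every integer $s$,
\[
(\Delta_V+\mu_N)\eta^s=s(s-1)\Phi\eta^{s-2}+(N-s)(N+s+k-2)\eta^s .
\]
Define
\[
Z_l=\sum_{i=0}^l\binom li(\beta)_i(\gamma)_{l-i}\,\Phi^i\eta^{m-2i}.
\]
Since $\Phi$ is constant on the fibers, the coefficient of $\Phi^i\eta^{m-2i}$ in
$(\Delta_V+\mu_{2l+1})Z_l$ is
\[
4(\beta)_i(\gamma)_{l+1-i}\left[\binom li\left(\beta+l+i+\tfrac12\right)
+\binom l{i-1}\left(\beta+i-\tfrac12\right)\right].
\]
The bracket equals $(\beta+l+\frac12)\binom{l+1}i$. Hence
$(\Delta_V+\mu_{2l+1})Z_l=4(\beta+l+\frac12)Z_{l+1}$, and $D_j\eta^m=D_jZ_0$ is a
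nonzero multiple of $Z_j$.

On the other hand, substitute $(u+v)/2=1+\sigma^2\Phi$ and $(u-v)/4=\sigma\eta$
in (\ref{P}). The coefficient of $\sigma^{2j}$ in $\eta^{1-n}P$ is
\[
\binom qj\sum_{i=0}^j\binom ji\frac{(-1)^i(\gamma)_i}{(\frac{3-n}2)_i}\,
\Phi^{j-i}\eta^{2i+1-n}=\binom qj\frac{Z_j}{(\beta)_j},
\]
because $(\beta)_{j-i}=(-1)^i(\beta)_j/(\frac{3-n}2)_i$. This proves the
assertion.

\medskip
\emph{Proof of Lemma~\ref{symb}.} Up to a smooth term,
\[
G(t,r)=\frac1{2\pi}\int e^{i\sigma(t-r)}\tilde\gamma(t,\sigma)\,d\sigma,
\]
where the classical symbol $\tilde\gamma$ has leading part $\gamma$ and vanishes
for $|\sigma|\leq1$. Suppose that $d(x,\cdot)-d(y,\cdot)$ and its differential
along $Z$ both vanish at $z$. Then the unit gradients of the two distances have
equal tangential parts and positive normal parts. So they coincide, and $x=y$.
For $x\neq y$ the bisector is therefore transversal to $Z$, and integration by
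parts in $z$ shows that the kernel is smooth off the diagonal.

Near the diagonal we write, in local coordinates,
\[
d(x,z)-d(y,z)=(x-y)\cdot\Theta(x,y,z).
\]
Here $\Theta$ is smooth, and $\Theta(x,x,z)$ is the covector dual to $-\theta$,
where $\theta$ is the direction from $x$ to $z$. For $y$ near $x$, the map
$(\sigma,z)\mapsto\xi=\sigma\Theta$ is a homogeneous diffeomorphism of each of
the sets $\{\pm\sigma>0\}\times Z$ onto $\mathbb{R}^n\setminus\{0\}$. This
substitution brings the kernel to the standard form
\[
(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}\,\tilde\beta(x,y,\xi)\,d\xi
\]
with a classical amplitude $\tilde\beta$ of order $m+1-n$, which depends smoothly
on any parameters. At $y=x$, in coordinates orthonormal at $x$,
\[
d\xi=|\sigma|^{n-1}d\sigma\,d\theta
=|\sigma|^{n-1}\frac{c(x,z)}{A(x,z)}\,d\sigma\,dS(z).
\]
A unit vector $\xi$ has the two preimages $(\pm1,z_\pm)$. Adding their
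contributions gives the stated principal symbol.

\end{document}
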